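\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\renewcommand{\u}{\mathfrak u}
\renewcommand{\c}{\mathfrak c}
\newcommand{\sub}{\subseteq}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\bO}{\overline{\mathcal O}}
\newcommand{\sO}{\mathsf O}

\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Examples}
\theoremstyle{remark}
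\newtheorem{rem}[thm]{Remark}

\title[Richardson orbits and modality]
{Richardson orbits, equivariant resolutions and the modality of parabolic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a parabolic subgroup of a semisimple group $G$ in
characteristic zero, and let $\u$ be the Lie algebra of its unipotent
radical. The modality of $P$ on $\u$ is the largest number of
parameters in a family of $P$-orbits. We prove that every equivariant
resolution of the closure of the Richardson orbit of $P$ has at least
this modality. More generally, a symplectic resolution has the least
modality among all equivariant resolutions, for any linear algebraic
group. It follows that the modality of $P$ on $\u$ depends only on the
Levi subgroup and, under a connectedness hypothesis, is monotone in the
closure order of Richardson orbits. We also give a lower bound for the
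modality of every equivariant resolution of every nilpotent orbit
closure. For instance, the orbit closure of a nilpotent
$e \in \mathfrak{sl}_n$ has an equivariant resolution with finitely many
orbits if and only if $e^5=0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple group over an algebraically closed
field $k$ of characteristic zero, with Lie algebra $\g$. Let $P$ be a
parabolic subgroup and $\u$ the Lie algebra of its unipotent radical.
By a theorem of R.~W.~Richardson (\cite{Ri}), one $P$-orbit in $\u$ is
dense. Its elements $x$ are the {\em Richardson elements}, and
$G \cdot x$ is the {\em Richardson orbit} of $P$. Explicit Richardson
elements were constructed in \cite{BHRR} for general linear groups, and
by K.~Baur and S.~M.~Goodwin in \cite{BG} for orthogonal and symplectic
groups.

The other $P$-orbits in $\u$ usually come in continuous families. These
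are measured by the {\em modality} $\md(P:\u)$, the largest number of
parameters on which a family of orbits depends. The parabolic subgroups
of modality zero were classified by V.~V.~Kashin (\cite{Ka}) for Borel
subgroups, by L.~Hille and G.~R\"ohrle (\cite{HR}) for classical groups,
and by U.~J\"urgens and R\"ohrle (\cite{JuR}) for exceptional groups.
Lower bounds are given in \cite{Ro}, and values in small rank in
\cite{JuR} and \cite{GMR}.

In this paper we show that these families are forced by the
singularities of the closure of the Richardson orbit. The $P$-orbits in
$\u$ correspond to the $G$-orbits in $X_P = G \times^P \u$, and there is
a proper, generically finite map
$$
\mu_P : X_P \to \overline{G \cdot x}, \qquad [g,y] \mapsto g \cdot y .
$$
The target has only finitely many orbits, and modality is not a
birational invariant. One might therefore expect that the families can
be avoided by desingularizing $\overline{G \cdot x}$ in some other way.
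Our first theorem says that they cannot. By an {\em equivariant
resolution} we mean a proper birational equivariant morphism from a
smooth variety.

\begin{thm} \label{T:min}
Let $x$ be a Richardson element for $P$, let $\cO$ be a nilpotent orbit
with $x \in \bO$, and let $\pi : Y \to \bO$ be a $G$-equivariant
resolution. Suppose that $\pi^{-1}(x)$ is connected; this is automatic
if $x \in \cO$ or if $\bO$ is normal. Then
$$
\md(G : \pi^{-1}(\cC)) \ge \md(P : \cC \cap \u)
$$
for every nilpotent orbit $\cC$. In particular,
$\md(G:Y) \ge \md(P:\u)$.
\end{thm}

If $\mu_P$ is birational, it is itself a resolution, and we obtain
$$
\md(P:\u) = \min_Y \, \md(G:Y),
$$
where $Y$ runs over all equivariant resolutions of
$\overline{G \cdot x}$. So the modality of $P$ is then an invariant of
the $G$-variety $\overline{G \cdot x}$. This applies to all parabolic
subgroups of $\SL_n$, and to the Springer resolution of the nilpotent
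cone in every type.

D.~S.~Johnston and Richardson (\cite{JR}) proved that parabolic
subgroups with a common Levi subgroup have the same Richardson orbit.
Our second theorem compares all the other orbits.

\begin{thm} \label{T:comp}
Let $P$ and $P'$ be parabolic subgroups of $G$, with nilradicals $\u$
and $\u'$. Let $x$ be a Richardson element for $P$ and let $\cC$ be a
nilpotent orbit.
\begin{enumerate}
\item[(i)] If $\mu_{P'}^{-1}(x)$ is nonempty and connected, then
$\md(P : \cC \cap \u) \le \md(P' : \cC \cap \u')$.
\item[(ii)] If $P$ and $P'$ have a common Levi subgroup, then
$\md(P : \cC \cap \u) = \md(P' : \cC \cap \u')$.
\end{enumerate}
\end{thm}

The fibre in (i) is nonempty exactly when $x$ lies in the closure of the
Richardson orbit of $P'$. It is then connected if $\mu_{P'}$ is
birational with normal image. Both conditions always hold for $\SL_n$,
and for orthogonal and symplectic groups they can be tested using
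\cite{He} and \cite{KP}.

The same method applies to nilpotent orbits that are not Richardson.

\begin{thm} \label{T:bound}
Let $\cO$ be any nilpotent orbit and $Y \to \bO$ a $G$-equivariant
resolution. Let $\m$ be the derived algebra of a Levi subalgebra of
$\g$, let $e \in \m \cap \bO$, and let $\m = \bigoplus_{i \in \Z} \m_i$
be any $\Z$-grading of $\m$. Then
$$
\md(G:Y) \ge \dim \m_1 - \tfrac12 \bigl( \dim \m_0 + \dim \c_\m(e) \bigr).
$$
\end{thm}

\begin{cor} \label{C:finite}
Call a nilpotent orbit closure {\em finitely resolvable} if it has a
$G$-equivariant resolution with finitely many orbits.
\begin{enumerate}
\item[(i)] For $\g = \mathfrak{sl}_n$, the closure of $G \cdot e$ is
finitely resolvable if and only if $e^5 = 0$.
\item[(ii)] For $\g = \mathfrak{so}_N$ or $\mathfrak{sp}_{2n}$, the
closure of $G \cdot e$ is not finitely resolvable if $e^5 \ne 0$.
\item[(iii)] For $\g$ simple, the nilpotent cone is finitely resolvable
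if and only if $\g$ is of type $A_1$, $A_2$, $A_3$, $A_4$ or $B_2$.
\item[(iv)] If $\mu_P$ is birational, then the closure of the Richardson
orbit of $P$ is finitely resolvable if and only if $P$ has finitely many
orbits in $\u$.
\end{enumerate}
\end{cor}

The proofs rest on a birational invariant of smooth varieties with a
group action and a $2$-form. It is bounded above by the modality, and it
equals the modality when the form is nondegenerate. This gives a
statement about arbitrary symplectic resolutions, Theorem \ref{T:symp}.
The idea of comparing birational models by lifting arcs comes from
motivic integration, see \cite{DL}. For symplectic resolutions, the
invariance of motives under flops was studied by B.~Fu and C.-L.~Wang in
\cite{FW}. We use the rank of a differential form on a family of arcs in
place of a volume. The use of covectors conormal to orbits goes back to
V.~S.~Pyasetskii (\cite{Py}).

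We do not determine $\md(P:\u)$ itself, and we do not know whether the
converse of Corollary \ref{C:finite}(ii) holds. The results above are
proved in characteristic zero only. In positive characteristic we prove
a version of Theorem \ref{T:comp}(ii) which holds for all primes and
gives an exact equality of numbers of orbits.

Section \ref{S:prelims} fixes notation and recalls the results that we
need. The invariant is constructed in Section \ref{S:arcs}. Theorems
\ref{T:min} and \ref{T:comp} are proved in Section \ref{S:rich}, and
Theorem \ref{T:bound} and its corollary in Section \ref{S:nilp}. Section
\ref{S:pos} treats positive characteristic.

\section{Preliminaries} \label{S:prelims}

Until Section \ref{S:pos}, the field $k$ is algebraically closed of
characteristic zero. Smooth varieties are assumed to be irreducible. We
write $\sO_X$ for the structure sheaf of $X$.

\subsection{Modality} \label{ss:mod}
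Let $H$ be a linear algebraic group acting on a variety $X$. Modality
depends only on the identity component, so we take $H$ to be connected.
For $a \in \h = \Lie H$, we write $a_X$ for the corresponding vector
field on $X$.

Let $Z \sub X$ be irreducible, locally closed and $H$-stable. By
Rosenlicht's theorem and generic smoothness, there is a smooth, dense,
open, $H$-stable subset $Z^\circ \sub Z$ with a smooth morphism
\begin{equation} \label{e:quot}
q : Z^\circ \to Q
\end{equation}
onto a smooth variety, whose fibres are the $H$-orbits. The kernel of
$dq$ is spanned at each point by the vectors $a_X$. The modality
$\md(H:X)$ is the maximum of $\dim Q$ over all such $Z$; it is $-\infty$
if $X$ is empty. A nonempty $X$ has modality zero exactly when it has
finitely many orbits. Since
$\mu_P^{-1}(\cC) = G \times^P (\cC \cap \u)$, we have
\begin{equation} \label{e:induce}
\md(G : \mu_P^{-1}(\cC)) = \md(P : \cC \cap \u).
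\end{equation}

\subsection{Nilpotent orbits} \label{ss:nilp}
The centre of $G$ acts trivially on all the varieties in the
introduction, so we assume that $G$ is adjoint. We write $(\,,)$ for the
Killing form. Each orbit in $\g$ carries the Kirillov--Kostant
symplectic form, whose value on $[a,y]$ and $[b,y]$ is $(y,[a,b])$.

By a {\em Hamiltonian variety} we mean a smooth $G$-variety $Y$ with a
$G$-invariant $2$-form $\eta$, possibly degenerate, and a proper
equivariant morphism $\pi : Y \to \g$ such that
\begin{equation} \label{e:moment}
\eta(a_Y, \cdot) = d(\pi,a) \qquad \text{for all } a \in \g .
\end{equation}
This implies $\eta(a_Y,b_Y) = (\pi,[a,b])$. We call $Y$ {\em conical} if
it has an action of $\Gm$ commuting with $G$, for which $\pi$ and $\eta$
have weight one. We use the following known facts.
\begin{enumerate}
\item[(a)] The variety $X_P \cong T^*(G/P)$, with $\mu_P$ and its
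symplectic form, is a conical Hamiltonian variety. We have
$R^i\mu_{P*}\sO_{X_P} = 0$ for $i>0$ by the Grauert--Riemenschneider
theorem. For a Richardson element $x$, the $G$-orbit of $[1,x]$ is open
in $X_P$, with stabilizer $C_P(x)$.
\item[(b)] Let $\pi : Y \to \bO$ be a resolution of a nilpotent orbit
closure. Then the Kirillov--Kostant form extends to a regular $2$-form
on $Y$, and $R^i\pi_*\sO_Y = 0$ for $i > 0$ (\cite{Hi}, \cite{Pa}). So
every equivariant resolution is Hamiltonian. The Jacobson--Morozov
resolution $Y_0 \to \bO$, which is a homogeneous vector bundle over a
flag variety, is conical.
\end{enumerate}

\section{Arcs and modality} \label{S:arcs}

In this section $H$ is a connected linear algebraic group, $X$ is a
smooth $H$-variety, and $\omega$ is a regular $2$-form on $X$. We do not
assume that $\omega$ is closed or invariant.

\subsection{The rank of an arc}
Let $F$ be an algebraically closed extension of $k$ of finite
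transcendence degree, and let $K = F((t))$. An {\em arc} is a point
$\gamma \in X(F[[t]])$, for some such $F$. A $k$-derivation $D$ of $F$
acts on $F[[t]]$ and on $K$ coefficientwise, and we put
$\partial = d/dt$. Composing these derivations with the pullback of
functions gives tangent vectors $D\gamma$ and $\partial\gamma$ along
$\gamma$. The same notation applies to points of $X(K)$.

\begin{defn}
An arc $\gamma$ is {\em admissible} if
$\omega(\partial\gamma, a_X)|_{t=0} = 0$ for all $a \in \h$. We define
$\theta_\gamma \in \Omega^1_{F/k}$ by
$$
\theta_\gamma(D) = \omega(\partial\gamma, D\gamma)|_{t=0},
$$
and we let $\rho(\gamma)$ be half the rank of the alternating form
$d\theta_\gamma \in \Omega^2_{F/k}$.

Let $\mu : X \to V$ be an equivariant morphism and let $W \sub V$ be
locally closed and $H$-stable. We let $\rho(X,W)$ be the supremum of
$\rho(\gamma)$ over all $F$ and all admissible arcs with
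$\mu(\gamma(0)) \in W(F)$.
\end{defn}

Note that $\theta_\gamma$ and the admissibility of $\gamma$ depend only
on $\gamma$ modulo $t^2$.

\begin{prop} \label{P:rank}
We have $\rho(X,W) \le \md(H : \mu^{-1}(W))$, with equality if $\omega$
is nondegenerate at every point.
\end{prop}

\begin{proof}
Let $\gamma$ be an admissible arc with
$z = \gamma(0) \in \mu^{-1}(W)(F)$. Let $Z_0$ be the closure in
$\mu^{-1}(W)$ of the image of $z$, and let $Z$ be the closure there of
$H \cdot Z_0$. Take $q : Z^\circ \to Q$ as in \eqref{e:quot}. Since
$Z^\circ$ is $H$-stable, it meets $Z_0$. Hence $z \in Z^\circ(F)$.

The covector $\omega(\partial\gamma,\cdot)|_{t=0}$ vanishes on the
kernel of $dq_z$. So its restriction to $T_zZ$ is
$\sum_{j=1}^m c_j \, d(f_j \circ q)$, where $m = \dim Q$, the $f_j$ are
local coordinates on $Q$ near $q(z)$, and $c_j \in F$. For each $D$, the
vector $D\gamma|_{t=0} = Dz$ lies in $T_zZ$. Writing
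$g_j = f_j(q(z)) \in F$, we obtain
$$
\theta_\gamma = \sum_{j=1}^m c_j \, dg_j, \qquad
d\theta_\gamma = \sum_{j=1}^m dc_j \wedge dg_j .
$$
Thus $\rho(\gamma) \le m \le \md(H:\mu^{-1}(W))$.

Now suppose that $\omega$ is nondegenerate and that $\mu^{-1}(W)$ is
nonempty. Choose $Z \sub \mu^{-1}(W)$ such that $m = \dim Q$ is the
modality. Let $g_1,\dots,g_m$ be a transcendence basis of
$k(Q) \sub k(Z)$. Let $F$ be an algebraic closure of
$k(Z)(c_1,\dots,c_m)$, where the $c_j$ are indeterminates, and let
$z \in Z(F)$ be the generic point. Extend the covector $\sum c_j \, dg_j$
from $T_zZ$ to $T_zX$. The extension equals $\omega(v,\cdot)$ for some
$v \in T_zX$. As $X$ is smooth, there is an arc $\gamma$ with
$\gamma(0) = z$ and $\partial\gamma|_{t=0} = v$. It is admissible
because the $g_j$ are $H$-invariant, and
$\theta_\gamma = \sum c_j \, dg_j$. The elements $c_j$ and $g_j$ are
algebraically independent, so $\rho(\gamma) = m$.
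\end{proof}

\subsection{Birational invariance}

\begin{lem} \label{L:move}
Let $U \sub X$ be a dense open subset. Every arc is congruent modulo
$t^2$ to an arc whose associated $K$-point lies in $U$.
\end{lem}

\begin{proof}
Choose an affine neighbourhood of $z = \gamma(0)$ with \'etale
coordinates, and a nonzero regular function on it that vanishes outside
$U$. In the coordinates centred at $z$, this function has a nonzero
Taylor series $f \in F[[v_1,\dots,v_n]]$, and arcs through $z$ are
$n$-tuples in $tF[[t]]$. Write
$f(\gamma(t)+v) = \sum f_{\alpha,j} v^\alpha t^j$; this series is
nonzero. For $c \in F^n$ we have
$$
f(\gamma(t) + t^2c) = \sum_N t^N \sum_{2|\alpha|+j = N} f_{\alpha,j} c^\alpha .
$$
One of the inner sums is a nonzero polynomial in $c$. So the arc
$\gamma + t^2c$ has the required property for a suitable $c$.
\end{proof}

\begin{prop} \label{P:bir}
Let $\mu : X \to V$ and $\pi : Y \to V$ be $H$-equivariant resolutions.
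Then $\omega$ defines a regular $2$-form $\eta$ on $Y$, and
$\rho(X,W) = \rho(Y,W)$ for every $W$.
\end{prop}

\begin{proof}
Since $\mu$ is proper, the birational map $Y \dashrightarrow X$ is
defined outside a subset of codimension at least two. Hence the pullback
$\eta$ of $\omega$ is regular.

Let $\gamma$ be an admissible arc in $X$. By Lemma \ref{L:move}, we may
assume that its $K$-point lies in an open set which
$X \dashrightarrow Y$ identifies with an open subset of $Y$. Let
$\delta \in Y(K)$ be its image. Then
$\pi\delta = \mu\gamma \in V(F[[t]])$, so $\delta$ is an arc because
$\pi$ is proper. In $K$ we have
$$
\omega(\partial\gamma, D\gamma) = \eta(\partial\delta, D\delta)
\quad \text{and} \quad
\omega(\partial\gamma, a_X) = \eta(\partial\delta, a_Y).
$$
All four expressions lie in $F[[t]]$. Comparing constant terms, we see
that $\delta$ is admissible and $\theta_\delta = \theta_\gamma$. Thus
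$\rho(X,W) \le \rho(Y,W)$, and the reverse inequality follows by
symmetry.
\end{proof}

\begin{thm} \label{T:symp}
Let $\mu : X \to V$ and $\pi : Y \to V$ be $H$-equivariant resolutions,
and suppose that $X$ carries a symplectic form. Then
$$
\md(H : \mu^{-1}(W)) \le \md(H : \pi^{-1}(W))
$$
for every locally closed $H$-stable subset $W \sub V$. Equality holds if
$Y$ also carries a symplectic form.
\end{thm}

\begin{proof}
By Propositions \ref{P:rank} and \ref{P:bir}, the left hand side is
$\rho(X,W) = \rho(Y,W)$, which is at most the right hand side. For the
last assertion, exchange $X$ and $Y$.
\end{proof}

\begin{rem}
The theorem fails for crepant resolutions in general. Let $\SL_2$ act by
left multiplication on the cone of singular $2 \times 2$ matrices. In
both small resolutions the fibre over $0$ is a projective line. The
action is transitive on one of these lines and trivial on the other.
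\end{rem}

\section{Richardson orbits} \label{S:rich}

In this section we move arcs from $X_P$ to Hamiltonian varieties that
need not be birational to it. We take $H = G$ and $V = \g$. By
\eqref{e:moment}, an arc $\delta$ in a Hamiltonian variety
$(Y,\eta,\pi)$ is admissible if and only if $\pi\delta \in \g(F[[t]])$
has no linear term.

\subsection{Transfer of arcs}

\begin{prop} \label{P:transfer}
Let $x$ be a Richardson element for $P$ and let $(Y,\eta,\pi)$ be a
Hamiltonian variety. Suppose that every element of finite order in
$C_P(x)$ has a fixed point in $\pi^{-1}(x)$. Then
$\md(P : \cC \cap \u) \le \rho(Y,\cC)$ for every nilpotent orbit $\cC$.
\end{prop}

\begin{proof}
By \eqref{e:induce} and Proposition \ref{P:rank}, we have to show that
$\rho(X_P,\cC) \le \rho(Y,\cC)$. Put $C = C_P(x)$ and
$\tilde x = [1,x]$. Let $\gamma$ be an admissible arc in $X_P$. By Lemma
\ref{L:move}, we may assume that its $K$-point lies in the open orbit
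$G \cdot \tilde x \cong G/C$.

The fibre of $G \to G/C$ over this point is a $C$-torsor over $K$. The
Galois group of $\overline K/K$ is $\widehat\Z$; let $\tau$ be a
topological generator. The field $K$ is perfect of cohomological
dimension one, so by Steinberg's theorem the map
$H^1(K,C) \to H^1(K,C/C^\circ)$ is bijective, see
\cite[III, \S 2.3 and 2.4]{Se}. Every coset of $C^\circ$ contains an
element of finite order. Therefore our torsor is represented by a
cocycle $\tau \mapsto s$, with $s \in C(k)$ of finite order. In other
words,
$$
\gamma = g \cdot \tilde x, \qquad \text{where } g \in G(\overline K)
\text{ and } \tau(g) = gs .
$$

Let $y \in \pi^{-1}(x)$ be a $k$-point fixed by $s$, and put
$\delta = g \cdot y$. Then $\tau(\delta) = \delta$, so
$\delta \in Y(K)$. We have $\pi\delta = g \cdot x = \mu_P\gamma$. Hence
$\delta$ is an arc, because $\pi$ is proper, and it is admissible.

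The derivations $\partial$ and $D$ extend uniquely to $\overline K$. Put
$a = (\partial g) g^{-1}$ and $b = (Dg) g^{-1}$ in $\g(\overline K)$.
Since $y$ is a $k$-point, we have $\partial\delta = a_Y(\delta)$ and
$D\delta = b_Y(\delta)$. So
$$
\eta(\partial\delta, D\delta) = (g \cdot x, [a,b]).
$$
The same computation applies to $\gamma$ in $X_P$ and gives the same
answer. Thus $\theta_\delta = \theta_\gamma$.
\end{proof}

\subsection{Fixed points}

\begin{lem} \label{L:fixed}
Let $(Y,\eta,\pi)$ be a conical Hamiltonian variety with
$R^i\pi_*\sO_Y = 0$ for $i>0$. Let $e \in \g$ be nilpotent, and suppose
that $\pi^{-1}(e)$ is nonempty and connected. Then every
$s \in C_G(e)$ of finite order has a fixed point in $\pi^{-1}(e)$.
\end{lem}

\begin{proof}
The element $s$ lies in a Levi factor of $C_G(e)$, so it centralizes an
$\mathfrak{sl}_2$-triple $(e,h,f)$; we allow the zero triple. Let
$\lambda$ be the cocharacter given by $h$. Let $S = e + \c_\g(f)$ be the
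Slodowy slice and let $Y_S = \pi^{-1}(S)$. The action map
$G \times S \to \g$ is smooth, and the base change of $Y$ along it is
$G \times Y_S$. Hence $Y_S$ is nonsingular and
$H^i(Y_S,\sO_{Y_S}) = 0$ for $i > 0$.

We let $z \in \Gm$ act by $\lambda(z)^{-1}$ followed by dilation by
$z^2$. This action preserves $S$ and $Y_S$, commutes with $s$, and
contracts $S$ to $e$. Each connected component of $Y_S$ has closed
$\Gm$-stable image in $S$, and so meets $\pi^{-1}(e)$. Thus $Y_S$ is
connected. The ring $R = H^0(Y_S,\sO_{Y_S})$ is therefore a graded
domain, finite over the positively graded ring $k[S]$. It follows that
$R_0 = k$ and $R_n = 0$ for $n<0$. In particular, the series
$$
\chi = \sum_n \tr(s, R_n) \, z^n \in k((z))
$$
is nonzero.

Let $A = \langle s \rangle \times \Gm$, with representation ring $R(A)$.
Let $\mathfrak q$ be the kernel of the homomorphism
$R(A) \to k[z^{\pm1}]$ given by evaluation at $(s,z)$. Only the trivial
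character of $A$ is sent to $1$, so the support of the prime ideal
$\mathfrak q$ is $A$. Thomason's localization theorem
(\cite[Th\'eor\`eme 2.1]{Th}) then says that the Grothendieck groups of
$A$-equivariant coherent sheaves on $Y_S^A$ and on $Y_S$ become
isomorphic after localizing at $\mathfrak q$.

Suppose that $s$ has no fixed point in $\pi^{-1}(e)$. Then $Y_S^A$ is
empty, so the class of $\sO_{Y_S}$ is killed by some
$r \in R(A) \setminus \mathfrak q$. The graded trace of $s$ on the
alternating sum of the cohomology groups is an $R(A)$-linear map from
the Grothendieck group to $k((z))$. It gives $r(s,z)\chi = 0$, which is
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:min}]
By Zariski's main theorem, the connected components of the fibre of a
resolution over $x$ correspond to the points over $x$ in the
normalization of $\bO$. So the fibre of the Jacobson--Morozov resolution
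$Y_0$ over $x$ is connected. By Lemma \ref{L:fixed}, we may apply
Proposition \ref{P:transfer} to $Y_0$. Together with Propositions
\ref{P:bir} and \ref{P:rank}, this gives
$$
\md(P : \cC \cap \u) \le \rho(Y_0,\cC) = \rho(Y,\cC)
\le \md(G : \pi^{-1}(\cC)).
$$
The last assertion follows on taking the maximum over the finitely many
$\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:comp}]
We have $\rho(X_{P'},\cC) = \md(P' : \cC \cap \u')$ by Proposition
\ref{P:rank}. So (i) follows from Lemma \ref{L:fixed} and Proposition
\ref{P:transfer}.

For (ii), by symmetry it is enough to check the hypothesis of
Proposition \ref{P:transfer} for $Y = X_{P'}$. Let $L$ be the common
Levi subgroup and let $s \in C_P(x)$ have finite order. After
conjugating $s$ and $x$ by an element of $P$, we may assume that
$s \in L$. Let $G_1 = C_G(s)^\circ$. Then $P \cap G_1$ and $P' \cap G_1$
are parabolic subgroups of $G_1$ with a common Levi subgroup, and their
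nilradicals are the fixed spaces $\u^s$ and $(\u')^s$. By \cite{JR}, we
have $G_1 \cdot \u^s = G_1 \cdot (\u')^s$. Hence $x = g \cdot x'$ with
$g \in G_1$ and $x' \in (\u')^s$. The point $[g,x'] \in X_{P'}$ lies
over $x$ and is fixed by $s$.
\end{proof}

\section{Arbitrary nilpotent orbits} \label{S:nilp}

To bound the modality of all resolutions of $\bO$ from below, it now
suffices to write down one admissible arc in one resolution.

\begin{proof}[Proof of Theorem \ref{T:bound}]
Let $E$ be the right hand side of the asserted inequality, and let $M$
be the connected subgroup with Lie algebra $\m$. The grading is given by
assigning integers to the simple roots of $\m$, for a suitable Cartan
subalgebra. These roots are part of a simple system for the adjoint
group $G$. So there is a cocharacter $\sigma$ of $G$ that acts on $\m_i$
with weight $i$.

The subspace
$$
\mathfrak v = \m_1 \oplus \bigoplus_{i \le -1} \m_i
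$$
has codimension $\frac12(\dim\m + \dim\m_0) - \dim\m_1$ in $\m$. Let $Z$
be an irreducible component of the nonempty variety
$\overline{M \cdot e} \cap \mathfrak v$. Then
$$
\dim Z \ge \dim M \cdot e - \tfrac12(\dim\m + \dim\m_0) + \dim\m_1
= \tfrac12 \dim M \cdot e + E .
$$
Let $M \cdot e'$ be the nilpotent $M$-orbit that meets $Z$ densely. The
Kirillov--Kostant form is nondegenerate on $M \cdot e'$. So its
restriction to $Z$ has generic rank at least
\begin{equation} \label{e:rank}
2\dim Z - \dim M \cdot e' \ge 2E .
\end{equation}

Let $F$ be an algebraic closure of $k(Z)$ and let
$\xi = \xi_1 + \sum_{i \le -1} \xi_i \in Z(F)$ be the generic point.
Write $\xi = g \cdot e'$ with $g \in M(F)$. Let $(Y_0,\eta,\pi_0)$ be
the Jacobson--Morozov resolution of $\bO$. Choose a $k$-point
$y \in \pi_0^{-1}(e')$ and put $w = g \cdot y$. Let $\Phi_t$ be the
action of $\sigma(t)^{-1}$ followed by dilation by $t$, and let
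$\gamma = \Phi_t(w) \in Y_0(K)$. Then
$$
\pi_0\gamma = \xi_1 + \sum_{i \le -1} t^{1-i} \xi_i .
$$
This is a polynomial in $t$ without a linear term, so $\gamma$ is an
admissible arc.

Let $\mathsf E$ be the vector field that generates the dilations, and
let $h = d\sigma(1)$. We have $D\gamma = d\Phi_t(Dw)$ and
$\partial\gamma = t^{-1} d\Phi_t\bigl((\mathsf E - h_{Y_0})(w)\bigr)$.
Since $\Phi_t^*\eta = t\eta$, it follows that
$$
\eta(\partial\gamma, D\gamma) = \eta(\mathsf E, Dw) - \eta(h_{Y_0}, Dw).
$$
By \eqref{e:moment}, the last term is $D(\xi,h)$, which vanishes because
$\xi$ has no component of degree zero. Also $Dw = b_{Y_0}(w)$, where
$b = (Dg)g^{-1}$. So \eqref{e:moment} gives
$\eta(\mathsf E, Dw) = -(\xi,b)$. Therefore
$$
\theta_\gamma = -(e', g^{-1}dg).
$$
By the Maurer--Cartan equation, $d\theta_\gamma$ is the pullback by
$\xi$ of the Kirillov--Kostant form on $M \cdot e'$. Hence
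$\rho(\gamma) \ge E$ by \eqref{e:rank}. Propositions \ref{P:bir} and
\ref{P:rank} now give $\md(G:Y) \ge E$.
\end{proof}

\begin{exmp} \label{E:small}
(1) For $e$ regular nilpotent in $\m$, each of the following gradings
gives the bound $1$. For classical $\m$, we list the dimensions of the
consecutive weight spaces in the natural module.
$$
\begin{array}{c|c|c|c|c}
\m & \text{grading} & \dim\m_1 & \dim\m_0 & \dim\c_\m(e) \\ \hline
A_5 & (1,2,2,1) & 8 & 9 & 5 \\
B_3 & (2,3,2) & 6 & 7 & 3 \\
C_3 & (1,2,2,1) & 5 & 5 & 3 \\
D_4 & (1,2,2,2,1) & 6 & 6 & 4 \\
G_2 & \text{by the long simple root} & 4 & 4 & 2
\end{array}
$$

(2) For the nilpotent cones of $\mathfrak{sl}_{6n}$ and
$\mathfrak{sp}_{6n}$, the grading $(n,2n,2n,n)$ gives the bounds
$3n^2-3n+1$ and $(3n^2-n)/2$ respectively. So the least modality of an
equivariant resolution grows quadratically with the rank.

(3) In type $E_8$ there is a grading with $\g_0 \cong \mathfrak{gl}_8$
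and $\dim\g_1 = 56$. Hence every equivariant resolution of the closure
of a nilpotent orbit $\cO$ has modality at least
$\frac12\dim\cO - 100$. For the nilpotent cone this is $20$.
\end{exmp}

\begin{proof}[Proof of Corollary \ref{C:finite}]
By Examples \ref{E:small}(1), an orbit closure is not finitely
resolvable if it contains a regular nilpotent element of a Levi
subalgebra of type $A_5$, $B_3$, $C_3$, $D_4$ or $G_2$.

Let $\g$ be classical and $e^5 \ne 0$. We use the dominance order on
Jordan types. For $\mathfrak{sl}_n$ and $\mathfrak{sp}_{2n}$, the
closure of $G \cdot e$ contains an element of type $(6,1,\dots,1)$,
which is regular in a Levi subalgebra of type $A_5$ or $C_3$
respectively. For $\mathfrak{so}_N$, it contains an element of type
$(7,1,\dots,1)$ or $(6,6,1,\dots,1)$, which is regular in a Levi
subalgebra of type $B_3$, $D_4$ or $A_5$. This proves (ii) and one
direction of (i).

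If $e \in \mathfrak{sl}_n$ and $e^5 = 0$, then $e$ is a Richardson
element for a parabolic subgroup $P$ with at most five blocks. The map
$\mu_P$ is a resolution, and $P$ has finitely many orbits in $\u$ by
\cite{HR}. This completes (i).

Every simple Lie algebra not listed in (iii) has a Levi subalgebra of
one of the five types above. For those that are listed, a Borel subgroup
has finitely many orbits in its nilradical by \cite{Ka}, so the Springer
resolution has finitely many orbits. Finally, (iv) follows from Theorem
\ref{T:min} and \eqref{e:induce}.
\end{proof}

\section{Positive characteristic} \label{S:pos}

In this section $G$ is a connected reductive group over a finite field
$\F_q$ of any characteristic. For a parabolic subgroup $P$ with Lie
algebra $\p$, we use the annihilator $\p^\perp \sub \g^*$. It is
identified with $\u$ whenever $\g$ has a nondegenerate invariant form
over $\F_q$. This is the case for $\GL_n$, and for orthogonal and
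symplectic groups when $q$ is odd.

\begin{thm}
Let $P$ and $P'$ be parabolic subgroups defined over $\F_q$, with a
common Levi subgroup $L$ defined over $\F_q$. Let $\cC$ be a
$G(\F_q)$-orbit in $\g^*(\F_q)$. Then the number of $P(\F_q)$-orbits in
$\cC \cap \p^\perp$ equals the number of $P'(\F_q)$-orbits in
$\cC \cap (\p')^\perp$.
\end{thm}

\begin{proof}
Let $A = \F_q[[t]]$ and $K = \F_q((t))$. Consider the complex
representations of $G(K)$ obtained from the trivial representation of
$L(K)$ by normalized induction through $P$ and through $P'$. They have
the same composition factors, see \cite[Lemma 5.4]{BDK}. Hence their
restrictions to the compact group $G(A)$ are isomorphic. By the Iwasawa
decomposition, these restrictions are the spaces of locally constant
functions on $G(A)/P(A)$ and $G(A)/P'(A)$.

Let $A_2 = A/t^2A$, and take invariants under the kernel of
$G(A) \to G(A_2)$. We find that the permutation representations of
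$G(A_2) = \g(\F_q) \rtimes G(\F_q)$ on $G(A_2)/P(A_2)$ and on
$G(A_2)/P'(A_2)$ are isomorphic.

The set $G(A_2)/P(A_2)$ is the disjoint union of the spaces
$(\g/g \cdot \p)(\F_q)$, indexed by the cosets $gP(\F_q)$ in $G(\F_q)$.
The group $\g(\F_q)$ acts on each of them by translation. Fix
$\xi \in \cC$ and a nontrivial additive character $\psi$ of $\F_q$. The
eigenspace of $\g(\F_q)$ for the character $\psi \circ \xi$ then has a
basis indexed by the cosets for which $\xi$ vanishes on $g \cdot \p$.
This basis is permuted by the stabilizer of $\xi$ in $G(\F_q)$. So the
dimension of the invariants of the stabilizer in the eigenspace is the
number of its orbits on these cosets, which is the number of
$P(\F_q)$-orbits in $\cC \cap \p^\perp$. The same holds for $P'$, and
the two dimensions agree.
\end{proof}

\end{document}
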